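\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Involution surface bundles in any dimension]{Involution surface bundles over bases of arbitrary dimension}
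\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An involution surface bundle over a base of any dimension has a flat model with terminal singularities, relatively ample anticanonical class, and normal crossing discriminant, provided that $2$ is invertible and ideals on the base can be principalized. We add one type of degeneration to the four of Kresch and Tschinkel, and show that their simple models need not exist from dimension $3$ on. Over an algebraically closed field, flat models with smooth total space always exist if and only if the base has dimension at most $2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
This paper concerns birational models of fibrations in involution surfaces, that is, in forms of $\PP^1\times\PP^1$. Kresch and Tschinkel \cite[Thm.~2, Thm.~10]{KT} found flat models with normal crossing discriminant and prescribed degenerations when the base is a surface over an algebraically closed field of characteristic not $2$.

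Over bases of higher dimension, good models are known for conics \cite{sarkisov}, \cite{oesinghaus}, for Brauer--Severi surfaces \cite{maeda}, \cite{KTsurf}, and, by work of Levchenko \cite{levchenko}, for quadric surfaces. Levchenko's models lie in $\PP^3$-bundles, which a general involution surface does not admit. He also computed that the construction of \cite{KT} can produce a three-dimensional fiber over a threefold \cite[App.~A]{levchenko}.

We go further in three directions:
\begin{itemize}
\item Every involution surface receives a flat terminal model, with no restriction on the dimension of the base or on the ground field beyond what resolution of singularities requires. Arithmetic bases are included (Theorem \ref{thm.main}).
\item The non-flatness observed by Levchenko cannot be repaired by blowing up the base or by choosing another simple model (Theorem \ref{thm.nosimple}).
\item Over a surface the total space can be made smooth without losing flatness, and in higher dimension it cannot (Theorem \ref{thm.smooth}).
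\end{itemize}

Throughout, $S$ is an excellent Noetherian separated scheme, regular and integral, on which $2$ is invertible. We say that $S$ \emph{admits principalization} if every nonzero ideal sheaf becomes the ideal of a divisor with simple normal crossing support on some regular scheme, projective over $S$ and isomorphic to $S$ away from the zero locus of the ideal. This holds for schemes over $\Q$ \cite[Thm.~1.1.11]{temkin} and in dimension at most $3$ \cite[Prop.~4.4]{CP}, \cite[Cor.~1.5]{CJS}. A \emph{smooth involution surface bundle} is a smooth projective morphism with geometric fibers $\PP^1\times\PP^1$. Its \emph{discriminant cover} is the double cover parametrizing the rulings.

\begin{defi}
\label{defn.types}
Following \cite[Def.~1, Def.~5, Thm.~6]{KT}, we call a flat projective morphism $X\to S$ \emph{simple} if there are disjoint regular divisors $D_1,\dots,D_4$ with the following properties. Outside of them $X$ is a smooth involution surface bundle, whose discriminant cover is branched exactly along $D_1\cup D_3$. The geometric fibers over $D_1,\dots,D_4$ are, respectively:
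\begin{itemize}
\item (Type I) a quadric cone;
\item (Type II) a product of two line pairs;
\item (Type III) two copies of $\F_2$, the negative section of each being identified with a fiber of the other;
\item (Type IV) the product of a line pair and $\PP^1$.
\end{itemize}
Finally, $X$ is regular, except for ordinary double points along the section over $D_2$ where four components meet.

We say that a morphism has \emph{Type II${}^*$} along a regular divisor $x=0$ if, \'etale locally on $S$ near this divisor, it is the quotient of
\[ \PP^1\times\PP^1\times\Spec\big(\cO_S[t]/(t^2-x)\big)\quad\text{by}\quad (z,z',t)\mapsto(-z,-z',-t). \]
\end{defi}

A fiber of Type II${}^*$ is a four-nodal quartic del Pezzo surface with multiplicity $2$, and the total space has transversal singularities $\frac12(1,1,1)$. Such fibers occur in the classification of Mori and Prokhorov \cite{MP}.

\begin{theo}
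\label{thm.main}
Suppose that $S$ admits principalization, and let $X_U$ be a smooth involution surface bundle over a dense open $U\subset S$. Then there exist a projective birational morphism $\varrho\colon\widetilde S\to S$ from a regular scheme, which is an isomorphism over $U$, and a simple normal crossing divisor
\[ D=D_1\cup D_2\cup D_3\cup D_4\subset\widetilde S\smallsetminus U, \]
such that for every union $D^*$ of components of $D_2$, the bundle $X_U$ extends to a projective morphism $\tilde\pi\colon\widetilde X\to\widetilde S$ satisfying:
\begin{itemize}
\item[(i)] away from $D^\sing\cup D^*$ the morphism $\tilde\pi$ is simple with respect to $D_1,\dots,D_4$, and along $D^*\smallsetminus D^\sing$ it has Type II${}^*$;
\item[(ii)] $\widetilde X$ is normal and Cohen--Macaulay with terminal singularities, and is a local complete intersection away from $D^*$;
\item[(iii)] $-2K_{\widetilde X/\widetilde S}$ is Cartier and $\tilde\pi$-ample;
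\item[(iv)] $\tilde\pi$ is flat away from the triple intersections of $D$.
\end{itemize}
Moreover, $\tilde\pi$ is flat everywhere in each of the following cases.
\begin{itemize}
\item[(a)] $D^*=D_2$. Here $\widetilde X$ has only quotient singularities, by $\mu_2$ or $\mu_2\times\mu_2$, and the fibers over points of codimension $1$ are irreducible. In particular, $\tilde\pi$ is a Mori fiber space when its generic fiber has Picard number $1$.
\item[(b)] $D^*$ is the union of the $\varrho$-exceptional components of $D_2$.
\item[(c)] $D^*=\emptyset$ and $\dim(S)\le2$.
\end{itemize}
\end{theo}

The \'etale local form of $\tilde\pi$ comes from an explicit finite list that does not depend on $\dim(S)$. Case (c) contains \cite[Thm.~2]{KT}, and extends it to arbitrary ground fields and to arithmetic surfaces. In case (b), only Types I--IV occur over the divisors of $S$ itself. The exceptional divisors cannot be treated in the same way:

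\begin{theo}
\label{thm.nosimple}
Let $x_0,x_1,x_2$ be regular parameters at a point of $S$ of codimension $3$. Let $\widetilde S\to S$ be proper and birational with $\widetilde S$ regular, and let $D\subset\widetilde S$ be a simple normal crossing divisor. Then the quadric surface
\[ x_0y_0^2-x_1y_1^2-x_2y_2^2+x_1x_2y_3^2=0 \]
is not the generic fiber of a flat projective morphism to $\widetilde S$ that degenerates along $D$ and is simple over $\widetilde S\smallsetminus D^\sing$.
\end{theo}

Singularities of the total space are unavoidable as well, and this also begins in dimension $3$.

\begin{theo}
\label{thm.smooth}
Let $S$ be a smooth projective variety over an algebraically closed field $k$ of characteristic not $2$. The following are equivalent.
\begin{itemize}
\item Every involution surface over $k(S)$ is the generic fiber of a flat morphism $\widetilde X\to\widetilde S$ of smooth projective varieties, for some birational morphism $\widetilde S\to S$.
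\item $\dim(S)\le2$.
\end{itemize}
\end{theo}

We do not treat residue characteristic $2$. We also leave open whether Theorem \ref{thm.nosimple} remains true when one prescribes fibers of Types I--IV but drops the condition on the singularities of the total space.

The main tool is a compactification, by explicit equations, of the restriction of scalars of a conic bundle along a branched double cover (Section \ref{sec:res}). Section \ref{sec:sing} combines it with root stacks, which we use in the manner of \cite{HKT}, \cite{KTsurf}, \cite{KT}, and bounds the discrepancies. The three theorems are proved in Sections \ref{sec:models}, \ref{sec:codim3}, and \ref{sec:smooth}.

\section{Restriction of scalars}
\label{sec:res}
Since the automorphism group of $\PP^1\times\PP^1$ is $\mathrm{PGL}_2\wr\Z/2\Z$, a smooth involution surface bundle is the restriction of scalars of a smooth conic bundle on its discriminant cover. In this section we let both the cover and the conic bundle degenerate.

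Let $T$ be a regular scheme, with $2$ invertible, and $\Delta\subset T$ a simple normal crossing divisor. A \emph{form} on $T$ is a quadratic form $Q$ on a rank $3$ vector bundle $\cE$, with values in a line bundle $\cL$. We write $Q(\cdot,\cdot)$ for the bilinear form with $Q(v,v)=Q(v)$, and $C$ for the zero locus of $Q$ in the bundle of lines of $\cE$. We do not require $C$ to be flat over $T$. The form is \emph{monomial} if, \'etale locally,
\[ Q=m_0z_0^2+m_1z_1^2+m_2z_2^2, \]
where the $m_j$ are monomials in the equations of the components of $\Delta$. It is \emph{reduced} if, in addition, $m:=m_0m_1m_2$ is squarefree. The next lemma records elementary transformations of the kind used in \cite{sarkisov}.

\begin{lemm}
\label{lem.forms}
Let $Q$ be a monomial form.
\begin{itemize}
\item[(i)] There is a canonical modification of $Q$ along $\Delta$ to a reduced form. Locally, it multiplies $Q$ by a monomial and removes the square factors from the $m_j$.
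\item[(ii)] Suppose that $Q$ is reduced, and that over the generic point of a component $\Delta_1$ of $\Delta$ the conic is a pair of rational lines. Then there is a modification of $Q$ along $\Delta_1$ which, locally, deletes the equation of $\Delta_1$ from the $m_j$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) We treat one component $\Delta_1$, with local equation $x$, at a time. The exponents $n_j$ of $x$ in the $m_j$ are the elementary divisors of $Q$ at the generic point of $\Delta_1$. Replacing $\cL$ by $\cL(\Delta_1)$ if needed, we make at least two of them even. Then we replace $\cE$ by
\[ \sum_{i\ge0}\{v\in\cE(i\Delta_1)\mid Q(v,\cE)\subset\cL(-i\Delta_1)\}. \]
This divides the $j$th basis vector by $x^{\lfloor n_j/2\rfloor}$.

(ii) Say $x\mid m_0$. The squarefree monomial $m_1m_2$ is, up to sign, a square on $\Delta_1$, so it equals $1$. Thus $Q$ has rank $2$ all along $\Delta_1$, and the \'etale double cover of $\Delta_1$ parametrizing the lines is trivial. We choose one line, replace $\cE$ by the subsheaf of sections that lie in the corresponding plane along $\Delta_1$, and replace $\cL$ by $\cL(-\Delta_1)$. Locally, $m_0z_0^2+z_1z_2$ becomes $(m_0/x)z_0^2+z_1z_2$.
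\end{proof}

\begin{defi}
\label{defn.normal}
Let $D=D_1\cup\dots\cup D_4$ be a simple normal crossing divisor on $S$, where the $D_i$ have no common components and $D_1\cup D_3$ is regular and disjoint from $D_4$. Let $T\to S$ be a double cover with $T$ regular, branched exactly along $D_1\cup D_3$, and let $Q$ be a form on $T$. These data are in \emph{normal form} if over each strict henselization $A$ of $S$ one of the following holds.
\begin{itemize}
\item (Unbranched case) $T$ has two sheets, carrying forms $\sum m_jz_j^2$ and $\sum\bar m_j\bar z_j^2$. Here $m$ and $\bar m$ are squarefree monomials in the equations of the components of $D$. Each equation from $D_2$ divides both, and each equation from $D_4$ divides exactly one.
\item (Branched case) $T=\Spec(A[s]/(s^2-\delta))$, where $\delta$ defines $D_1\cup D_3$, and $Q=\sum m_jz_j^2$. Here $m$ is the product of the equations from $D_2$, multiplied by $s$ at points of $D_3$. A bar denotes the conjugation $s\mapsto-s$.
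\end{itemize}
We require furthermore, for $i=2$ and for $i=4$:
\begin{itemize}
\item[$(\mathrm N_i)$] each of $m$, $\bar m$ involves at most two equations from $D_i$, and each $m_j$, $\bar m_j$ involves at most one.
\end{itemize}
\end{defi}

At most six components of $D$ meet at a point, so there are finitely many local normal forms.

Given data in normal form, let $C^{\mathrm{sm}}$ be the smooth locus of $C\to T$. The restriction of scalars $\rho\colon R:=R_{T/S}(C^{\mathrm{sm}})\to S$ is smooth of relative dimension $2$. We put
\[ X(C):=\Proj\Big(\bigoplus_{n\ge0}\rho_*\big(\omega_{R/S}^{-n}\big)\Big). \]
This is functorial for isomorphisms and commutes with \'etale base change.

\begin{prop}
\label{prop.res}
The scheme $X=X(C)$ is projective over $S$, normal, and a local complete intersection. It contains $R$ as an open subscheme with complement of codimension at least $2$, and $\omega_{X/S}^{-1}$ is relatively very ample. Furthermore:
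\begin{itemize}
\item[(i)] $X$ is simple over $S\smallsetminus D^\sing$ and regular over $S\smallsetminus D_2$;
\item[(ii)] over a point lying on $r$ components of $D$, the fiber has dimension at most $\max(2,r)$;
\item[(iii)] $X$ is flat over an unbranched point at which neither of the two forms vanishes, and over a branched point lying on at most one component of $D_2$.
\end{itemize}
\end{prop}

The proof occupies the rest of this section. Over each strict henselization $A$ we exhibit a normal projective scheme $X$ with the stated properties, containing $R$ with complement of codimension at least $2$, such that $\cO(1)|_R\cong\omega^{-1}_{R/A}$. Its section ring is then the algebra defining $X(C)$.

We will use the following count. Let $X'$ be cut out by $N-2$ equations in a smooth $A$-scheme of relative dimension $N$. Suppose that its generic fiber is smooth and that its fibers satisfy (ii). Then every generic point of $X'$ lies in the generic fiber, and every point of codimension $1$ lies over a point of codimension at most $1$. So $X'$ is a local complete intersection, and is the closure of its generic fiber. It is flat where the fibers have dimension $2$. It is normal if the fibers over points of codimension $1$ are generically smooth.

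\subsection{The unbranched case}
We take for $X$ the product of the two conics in $\PP^2_A\times_A\PP^2_A$. If one of the forms vanishes at a point, then $r\ge3$. If both vanish, then $r\ge4$ by $(\mathrm N_2)$. This gives (ii) and (iii). Over $D_2\smallsetminus D^\sing$ the singular locus is described by the equations $z_1z_2=x=\bar z_1\bar z_2$, an ordinary double point. Away from $D_2$, condition $(\mathrm N_4)$ makes each equation of the shape $xz_0^2+yz_1^2+z_2^2$, where $x$ and $y$ are parameters or $1$. No parameter occurs twice, so $X$ is regular there. The other assertions are immediate.

\subsection{The branched case}
Write $Q=Q_0+sQ_1$, with symmetric matrices $Q_0$, $Q_1$ over $A$. After reordering, $Q_1=ez_0^2$, where $e=0$ at points of $D_1$ and $m_0=se$ at points of $D_3$. With $z=\xi+s\eta$, the scheme $R_{T/S}(C)$ is cut out in $R_{T/S}(\PP^2)$ by
\begin{align*}
f_0&=Q_0(\xi)+\delta Q_0(\eta)+2\delta Q_1(\xi,\eta),\\
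f_1&=2Q_0(\xi,\eta)+Q_1(\xi)+\delta Q_1(\eta).
\end{align*}
We introduce
\[ P=\xi\xi^t-\delta\eta\eta^t,\qquad \ell=\xi\times\eta,\qquad w=Q_0(\eta)+Q_1(\xi,\eta), \]
and the skew matrix $\Lambda=\xi\eta^t-\eta\xi^t$, whose entries are those of $\ell$ up to sign. On $R_{T/S}(C)$ we have
\begin{equation}
\label{eqn.trace}
z\bar z^t=P-s\Lambda,\qquad \tr(Q_0P)=-2\delta w.
\end{equation}
So the ten coordinates $(P,\ell,w)$ are sections on $R$ of the norm of $\cO_C(1)$. This norm is $\omega^{-1}_{R/A}$, because the tangent bundle of $R$ is the direct image from $R\times_ST$ of the pullback of $\omega^{-1}_{C^{\mathrm{sm}}/T}\cong\cO(1)$.

Let $X\subset\PP^9_A$ be the closure of the image of the generic fiber of $R$. Writing $\sym(M)=\frac12(M+M^t)$, we have the polynomial identity
\begin{equation}
\label{eqn.identity}
\Lambda Q_0\Lambda^t+\sym(\Lambda Q_1P)=wP-f_1\sym(\xi\eta^t)+f_0\,\eta\eta^t
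\end{equation}
in $\xi$ and $\eta$, as is seen by collecting the coefficients of $\xi\xi^t$, $\sym(\xi\eta^t)$, and $\eta\eta^t$. Therefore $X$ satisfies
\begin{gather}
P\ell=0,\qquad\adj(P)=-\delta\ell\ell^t,\label{eqn.rank}\\
wP=\Lambda Q_0\Lambda^t+\sym(\Lambda Q_1P).\label{eqn.main}
\end{gather}
If $\ell$ and the diagonal of $P$ vanish at a point, then $P=0$ by \eqref{eqn.rank}. So the following charts cover $X$.

\emph{Chart $P_{jj}\ne0$.} With $z_j=1$, the vectors $\xi$ and $\eta$ are the $j$th columns of $P$ and $-\Lambda$. Hence $X$ is the closure of the generic fiber of the subscheme $f_0=f_1=0$ of $\A^4_A$.

\emph{Chart $\ell\ne0$.} Let $\Pi=\ell^\perp$. The condition $P\ell=0$ means $P\in\Sym^2\Pi$, and defines a smooth $A$-scheme of relative dimension $6$. On it, \eqref{eqn.rank} is one further equation, and \eqref{eqn.main} is three equations, since both sides lie in $\Sym^2\Pi$. Where $\delta\ne0$ or $P\ne0$, \eqref{eqn.rank} says that $P-s\Lambda$ is a hermitian matrix of rank $1$, and so defines an open part of $R_{T/S}(\PP^2)$. There $P$, $\sym(\xi\eta^t)$, $\eta\eta^t$ form a basis of $\Sym^2\Pi$. By \eqref{eqn.identity}, the four equations then define an open part of $R_{T/S}(C)$. Their remaining solutions satisfy
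\begin{equation}
\label{eqn.boundary}
\delta=0,\qquad P=0,\qquad Q_0|_\Pi=0.
\end{equation}

\emph{Chart $w=1$.} Since $(\Lambda Q_1)^2=0$, the operator $P\mapsto\sym(\Lambda Q_1P)$ is nilpotent. So \eqref{eqn.main} expresses $P$ as a polynomial in $\ell$, and $X$ is an integral hypersurface in $\A^3_A$. Substitution in \eqref{eqn.trace} gives
\begin{equation}
\label{eqn.vertex}
\delta+\ell^t\adj(Q_0)\ell+\tfrac14\tr(Q_1\Lambda Q_0\Lambda^t)^2=0.
\end{equation}
At points of $D_1$ this is a nondegenerate affine quadric over the generic point. At points of $D_3$ it reads $\delta+m_1m_2\ell_0^2+\frac14e^2(m_2\ell_1^2+m_1\ell_2^2)^2=0$. In both cases it is irreducible, so it is the equation of $X$. Only the origin of this chart is missing from the previous one.

It remains to bound the fibers over points with $\delta=0$. There $R_{T/S}(C)$ consists of an affine line bundle over the smooth locus of the conic $Q_0=0$, and an affine plane bundle over
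\[ \Sigma=\PP(\ker Q_0)\cap\{Q_1=0\}. \]
If at most one component of $D_2$ passes through the point, then $Q_0\ne0$ and $\Sigma$ is finite. The locus \eqref{eqn.boundary} then lies in at most two lines, and the fiber has dimension $2$. If two components pass through the point, then $r=3$, and $Q_0$ and $Q_1$ do not both vanish. So $\dim\Sigma\le1$, the locus \eqref{eqn.boundary} lies in a $\PP^3$, and the fiber has dimension at most $3$. The count above now applies to the first two charts, and yields (ii), (iii), and the complete intersection property.

\subsection{Types I and III}
We finish by describing $X$ over $(D_1\cup D_3)\smallsetminus D^\sing$. We will see that $R$ is dense in the fibers, which gives normality and the assertion about $X\smallsetminus R$.

Over $D_1$ we have $Q_1=0$, and $Q_0$ is the identity matrix. The entries of $\Lambda\Lambda^t$ span the quadratic forms in $\ell$. By \eqref{eqn.main} and \eqref{eqn.vertex}, $X$ is the Veronese image of the regular quadric bundle $\delta y^2+\ell_0^2+\ell_1^2+\ell_2^2=0$, and $R$ is the complement of the vertices.

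Over $D_3$ we choose coordinates with $Q_0=2z_1z_2$ and $Q_1=z_0^2$. Here $\Sigma=\emptyset$, so a special fiber is the union of the fiber of $R$ and the two lines with coordinates $(\ell_1:w)$ and $(\ell_2:w)$. The fiber of $R$ has two disjoint components, exchanged by $z_1\leftrightarrow z_2$. One is parametrized by $\xi=(t,0,1)$, $\eta=(u,-t^2/2,0)$, which gives
\[ (P_{22},P_{02},P_{00})=(1,t,t^2),\qquad\ell=(t^2/2,\,u,\,-t^3/2),\qquad w=tu. \]
Its closure is the quartic scroll $(1:t:t^2:t^3:u:tu)$. This is a copy of $\F_2$ with negative section the line $(\ell_1:w)$ and with fiber at $t=\infty$ the line $(\ell_2:w)$. The special fiber is Cohen--Macaulay and generically smooth, hence reduced, and so it has Type III.

To check regularity, note that \eqref{eqn.vertex} reads $\delta=\ell_0^2-\ell_1^2\ell_2^2$, the local equation found in \cite{KT}. On the chart $\Lambda_{02}=1$, write $\Pi$ as $z_1=\alpha z_0+\beta z_2$. Then \eqref{eqn.main} becomes
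\[ wP_{00}=2\beta,\qquad wP_{02}=-\alpha-\tfrac12P_{00},\qquad wP_{22}=-P_{02}, \]
which leaves the single equation $\delta=P_{22}(w^2P_{22}-P_{00})$. Both hypersurfaces are regular. Together with the symmetric chart and $R$, they cover $X$. This proves Proposition \ref{prop.res}. \qed

\begin{rema}
\label{rem.compare}
Suppose that $D$ is regular and $D_3=\emptyset$. Then $X(C)$ is the model attached to $C$ in \cite[Thm.~6]{KT}. Away from $D_1$ both are the restriction of scalars. Along $D_1$, that model is obtained by blowing up the diagonal of $C\times_T\bar C$ over $s=0$, contracting the proper transform of the special fiber, and descending. The complement of this proper transform is $R\times_ST$. So the model contains $R$ with complement of codimension at least $2$. Being normal with relatively ample anticanonical sheaf, it equals $X(C)$.
\end{rema}

\section{Double fibers and singularities}
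\label{sec:sing}
We keep the data of Definition \ref{defn.normal} and fix a union $D^*$ of components of $D_2$. The iterated square root stack along these components is locally $[S^*/G]$. Here $S^*$ is obtained by adjoining square roots of the equations from $D^*$, and $G=\mu_2^h$ with $h\le2$.

We pull $Q$ back to $T\times_SS^*$ and apply Lemma \ref{lem.forms}(i). This deletes the equations from $D^*$ from the monomials. The resulting $C^*$ is in normal form with respect to the other components of $D$, so we can form $Y=X(C^*)$. The construction is canonical. Hence $G$ acts on $Y$, and the quotients $Y/G$ glue to the coarse space
\[ X(C,D^*)\to S \]
of a family over the root stack. It agrees with $X(C)$ away from $D^*$.

\begin{prop}
\label{prop.star}
The scheme $X=X(C,D^*)$ is normal and Cohen--Macaulay with terminal singularities, and $-2K_{X/S}$ is Cartier and relatively ample. It has Type II${}^*$ along $D^*\smallsetminus D^\sing$, and it is flat over $S$ wherever $Y$ is flat over $S^*$.
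\end{prop}

\begin{proof}
As $\cO_X$ is a direct summand of $\cO_Y$, the Cohen--Macaulay property and flatness are inherited from $Y$. So is normality.

The element of $G$ that negates $\sqrt x$ negates the coordinates $z_j$ and $\bar z_{j'}$ for which $x\mid m_j$ and $x\mid\bar m_{j'}$. This gives Type II${}^*$. By $(\mathrm N_2)$, every $\gamma\ne1$ in $G$ acts on each conic by changing the sign of one coordinate, up to a scalar.

We claim that the fixed locus of $\gamma$ has codimension at least $3$ in $Y$. It lies over $D^*$. Consider a point of $D^*$ lying on $r$ components of $D$ outside $D^*$. If $r=0$, then $\gamma$ has finitely many fixed points in the fiber. If $r=1$, it fixes no component of the fiber pointwise, since a sign change fixes no component of a reduced diagonal conic pointwise. If $r\ge2$, Proposition \ref{prop.res}(ii) suffices.

In particular $Y\to X$ is \'etale in codimension $1$. As $G$ has exponent $2$, the line bundle $\omega_{Y/S^*}^{-2}$ descends to $X$. It differs from $-2K_{X/S}$ by a pullback from $S$.

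It remains to show that every exceptional divisorial valuation $\nu$ over $X$ has log discrepancy $a(\nu)>1$. We normalize $\nu$ to have value group $\Z$, and work over the strict henselization $A$ at the image of its center. Let $x_1,\dots,x_r$ be the equations of the components of $D$ there, so that $\nu(x_i)\ge1$. We extend $\nu$ to Galois extensions of $2$-power degree without rescaling. These are tame, so they may be used to compute log discrepancies \cite[\S2.3]{kollar}.

Suppose first that no component of $D_2$ outside $D^*$ is present. Then $Y$ is regular, and $a(\nu)\ge c/e$, where $c\ge2$ is the codimension of the center and $e\le2$ is the ramification index of $\nu$ in $Y\to X$. If $e=2$, then the center is fixed by some $\gamma\ne1$, and $c\ge3$. So $a(\nu)>1$.

Now let $x_1$ define a component of $D_2$ outside $D^*$. If $r=1$, the singularities are ordinary double points of codimension $3$, which are terminal. Assume $r\ge2$. From here on $m_j$ and $\bar m_j$ are the monomials of $C^*$, with $x_1\mid m_0$. In the unbranched case we put $s=1$.

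Let $S'=\Spec(A[x_1^{1/4},\dots,x_r^{1/4}])$, with $D'$ the reduced preimage of $D$. The substitution $Z_j=\sqrt{m_j}\,z_j$, $\bar Z_j=\sqrt{\bar m_j}\,\bar z_j$ identifies the generic fiber over $S'$ with that of the smooth $S'$-scheme
\[ Y'\colon\quad Z_0^2+Z_1^2+Z_2^2=\bar Z_0^2+\bar Z_1^2+\bar Z_2^2=0. \]
Scale the coordinates so that $\min\nu(Z_j)=\min\nu(\bar Z_j)=0$. Put $\zeta=\max\nu(Z_j)$ and $\bar\zeta=\max\nu(\bar Z_j)$. At most one $\nu(Z_j)$ is positive, and likewise for the $\bar Z_j$. Let $b$ be the log discrepancy of $\nu$ for the pair $(Y',D')$. Since $D'$ and the coordinate divisors have simple normal crossings,
\[ b\ge\zeta+\bar\zeta. \]

Let $g$ be a projective coordinate of $Y$ of least value. Thus $g$ is one of the $z_i\bar z_j$ in the unbranched case, and an entry of $(P,\ell,w)$ in the branched case. By \eqref{eqn.trace}, in both cases
\[ \nu(g)\le\min\nu(z_j)+\min\nu(\bar z_j). \]
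Let $\theta$ be the product of the Poincar\'e residues of the two conics, in the coordinates $z$ and $\bar z$. We have $dz\wedge d\bar z=-2s\,d\xi\wedge d\eta$ for a local coordinate $z=\xi+s\eta$. So $\theta/(sg)$ generates $\omega_{Y/S^*}$ at the center of $\nu$. Similarly, $\sqrt{m\bar m}\,\theta/(Z_i\bar Z_j)$ generates $\omega_{Y'/S'}$ when $\nu(Z_i\bar Z_j)=0$. The logarithmic canonical sheaf of $S^*$ pulls back to that of $S'$. Comparing generators, we obtain
\[ a(\nu)=b+\sum_{x_i\text{ not from }D^*}\nu(x_i)+\tfrac12\sum_{x_i\text{ from }D^*}\nu(x_i)-\nu(s\sqrt{m\bar m})-\nu(g). \]
Let $\epsilon$ be half the sum of the $\nu(x_i)$ over the components of $D_1\cup D_4\cup D^*$. The formula becomes
\begin{equation}
\label{eqn.discrepancy}
a(\nu)=b+\epsilon-\nu(g)\ge\epsilon+\alpha+\bar\alpha,
\end{equation}
where
\[ \alpha=\zeta-\min\nu(z_j)=\max_j\big(\zeta-\nu(Z_j)+\tfrac12\nu(m_j)\big), \]
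and $\bar\alpha$ is defined in the same way. Since $x_1$ divides $m$ and $\bar m$, we have $\alpha,\bar\alpha\ge\frac12$.

Suppose $a(\nu)\le1$. Then $\epsilon=0$, $b=\zeta+\bar\zeta$, and $\alpha=\bar\alpha=\frac12$. Hence $\nu(m_j)\le1$ for all $j$, so that $m_0=x_1$ and $\nu(x_1)=1$. Also $\nu(Z_0)=\zeta$, so that $\nu(Z_1)=\nu(Z_2)=0$. The remaining components of $D$ belong to $D_2\cup D_3$ and not to $D^*$. Up to order, $(m_1,m_2)$ is therefore
\[ (x_2,1)\ \text{(unbranched)},\qquad (s,1)\quad\text{or}\quad(x_2,s)\ \text{(branched)}. \]

In the first two cases $\nu(m_1)$ generates $\Z+\Z\nu(s)$, which is the value group of the function field of $X$ with $s$ adjoined. But $z_1/z_2$ lies in this field and has value $-\frac12\nu(m_1)$, a contradiction.

In the last case $\alpha\ge\zeta+\frac12$, so $\zeta=0$. Likewise $\bar\zeta=0$, and thus $b=0$. The center of $\nu$ is then the generic point of the closed fiber of $Y'$. Therefore $\nu(\bar Z_0Z_1-\bar Z_1Z_0)=0$, and $\nu(g)\le\nu(\ell_2)=-1-\nu(s)$. Now \eqref{eqn.discrepancy} gives $a(\nu)>1$, again a contradiction.
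\end{proof}

\section{Construction of good models}
\label{sec:models}
We bring the double cover and the conic bundle into normal form. Steps 2, 3, and 5 below adapt the reductions of \cite{sarkisov} and \cite[\S3]{oesinghaus}, carried out there for a single conic bundle.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Write $X_U=R_{T_U/U}(C_U)$, and let $T$ be the normalization of $S$ in $T_U$. The conic bundle $C_U$ is defined by a nondegenerate form. We extend $\cE$, $\cL$, and $Q$ to coherent data on $T$.

\emph{Step 1: a monomial form.} On some blow-up $T'$ of $T$, centered outside $T_U$, the sheaves $\cE$ and $\cL$ become locally free modulo torsion, and the three ideals of minors of $Q$ become invertible. By \cite[Thm.~5.2.2]{RG}, the proper transform of $T'$ becomes flat, hence finite, over the blow-up of some ideal on $S$ with zero locus $S\smallsetminus U$. We principalize this ideal, and keep the names $S$ and $T$ for the new base and its normalization in $T_U$.

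Now $B=S\smallsetminus U$ is a simple normal crossing divisor, and $T$ maps to $T'$. A \emph{stratum} is a connected component of an intersection of components of $B$. Blowing up strata of codimension $2$, we first make the components of $B$ that are not $\varrho$-exceptional pairwise disjoint. We then do the same for the components of the branch divisor; the resulting exceptional divisors are unbranched.

Then $T$ is regular, and the reduced preimage $\Delta$ of $B$ has simple normal crossings. Locally, $Q$ divided by a generator of its ideal of entries splits off a unit, and the ideal of entries of the complement is again invertible. So $Q$ is locally diagonal. Its determinant is supported on $\Delta$, so $Q$ is monomial.

\emph{Colors.} Given a local diagonalization, the \emph{color} of a component of $\Delta$ is the class of its vector of exponents in $(m_0,m_1,m_2)$, taken in the four-element group $(\Z/2\Z)^3/\langle(1,1,1)\rangle$. Lemma \ref{lem.forms}(i) does not change colors. The color of the exceptional divisor over a stratum is the sum of the colors of the components containing it. Such a sum vanishes exactly when the elementary divisors of $Q$ along that exceptional divisor have equal parity. So the linear relations among colors depend neither on the diagonalization nor on the point of the stratum.

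A branch component of $B$ has Type I if its color is zero, and Type III otherwise. Any other component has one color on each local sheet of $T$. It has Type $0$, IV, or II according as none, one, or both are nonzero. Near the branch divisor the two colors agree, so components of Type IV do not meet it.

All further centers are strata transversal to the branch divisor. So $T$ stays regular and $Q$ stays monomial. In each step a blow-up destroys the offending stratum and creates no new one, so the step terminates.

\emph{Step 2: condition $(\mathrm N_2)$.} Blow up the strata cut out by two Type II components whose colors agree on some sheet. The exceptional divisors do not have Type II. After this, three Type II components through a point carry the three nonzero colors on each sheet. Blow up such triple intersections; the exceptional divisors have Type $0$.

\emph{Step 3: split components.} Make $Q$ reduced, and apply Lemma \ref{lem.forms}(ii) wherever possible. This only replaces some colors by zero, so the outcome of Step 2 is preserved.

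\emph{Step 4: non-exceptional components.} Let $\Gamma$ be a Type II component that is not $\varrho$-exceptional. Blow up each stratum cut out by $\Gamma$ and two Type IV components, such that the three colors on one sheet are nonzero and distinct. The exceptional divisor has color zero on that sheet, and has the color of $\Gamma$ on the other. It meets no other non-exceptional component, so it lies in no new stratum of this kind. Then repeat Step 3, which now affects only the new components.

\emph{Step 5: condition $(\mathrm N_4)$.} Blow up the strata cut out by Type IV components whose colors add up to zero on both sheets. The exceptional divisors have Type $0$. At the end, the nonzero colors of the Type IV components on a given sheet are linearly independent at every point.

Let $\widetilde S$ be the resulting base, and let $D_1,\dots,D_4$ be the unions of the components of Types I, $\dots$, IV. After a last application of Lemma \ref{lem.forms}(i) the data are in normal form. We put $\widetilde X=X(C,D^*)$. Assertions (i)--(iv) follow from Propositions \ref{prop.res} and \ref{prop.star}, and (c) follows from (iv).

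In cases (a) and (b), at most one component of $D_2$ outside $D^*$ passes through any point. By Steps 4 and 5, the form of $C^*$ vanishes at no unbranched point. So $\tilde\pi$ is flat by Proposition \ref{prop.res}(iii).

In case (a) the schemes $Y$ are regular, so $\widetilde X$ has quotient singularities and is $\Q$-factorial. Fibers of Types I and II${}^*$ are irreducible. Over a generic point of $D_3\cup D_4$ the two geometric components correspond to the two lines of a singular conic, which are conjugate by Step 3. By flatness, every vertical prime divisor is then a rational multiple of a pullback from $\widetilde S$. Hence the relative Picard number equals that of the generic fiber.
\end{proof}

\section{Codimension 3 phenomena}
\label{sec:codim3}
We show that a point where Type I meets two components of Type II survives every modification of the base. At such a point, different components of the Type II fibers force different flat limits. Two facts are needed, about a regular local ring $\cO$ of dimension $2$ with parameters $x,y$.

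\begin{itemize}
\item[(F1)] A regular scheme, proper and birational over $\Spec(\cO)$, has a point with the same residue field as $\cO$ and with parameters $x$, $y/x^j$, for some $j\ge0$.
\item[(F2)] If $\cO$ is strictly henselian with $2$ invertible, then a ternary form with determinant $xy$, up to a unit, is isomorphic to $\langle xy,1,1\rangle$ or to $\langle x,y,1\rangle$.
\end{itemize}
For (F1), the morphism is a composite of blow-ups of closed points \cite[Tag 0C5R]{stacks}, and we follow the proper transform of $y=0$. For (F2), the form has rank $2$ over the discrete valuation ring $\cO/(x)$. So it has a matrix $\left(\begin{smallmatrix}xa&xb^t\\xb&M\end{smallmatrix}\right)$, where $M$ has size $2$ and $a\det(M)$ is a uniformizer modulo $x$. One of $a$, $\det(M)$ is a unit, and the corresponding block splits off. This gives the two stated forms.

We also use \cite[Thm.~6]{KT}: every simple morphism arises, by the construction recalled in Remark \ref{rem.compare} and a further one along $D_3$, from a conic bundle with regular total space on the discriminant cover. The degenerate fibers of this conic bundle are line pairs. They lie over the preimage of $D_2\cup D_3$ and over one sheet above $D_4$.

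\begin{proof}[Proof of Theorem \ref{thm.nosimple}]
Suppose that such a morphism $\widetilde X\to\widetilde S$ exists. Let $T$ be the normalization of $\widetilde S$ in the discriminant extension, which is generated by $\sqrt{x_0}$. Let $C$ be the associated conic bundle, defined away from $D^\sing$. Its determinant is reduced, and its generic fiber has Brauer class $\beta=(x_1,x_2)$.

\emph{Step 1: a triple point.} Apply (F1) at the generic point of $x_1=x_2=0$. We obtain a point $q\in\widetilde S$, over which $T$ is \'etale, with parameters $x_1$ and $x_2/x_1^j$. Over the strict henselization at $q$ we have $\beta=(x_1,x_2/x_1^j)$. This is ramified along both axes, so two components of $D_2$ meet at $q$.

The closure of $q$ is proper and birational over the locus $x_1=x_2=0$. So it contains a point $p$ at which its local ring is a discrete valuation ring with uniformizer $x_0$. The cover $T$ is not \'etale at $p$. Hence $p$, which has codimension $3$, lies on a third component of $D$, belonging to $D_1\cup D_3$.

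We pass to the strict henselization $A$ at $p$. It has parameters $\delta,x,y$, where $xy$ defines $D_2$ and $T$ is given by $s^2=\delta$. Let $S^\circ$ be its punctured spectrum. Taking reflexive hulls extends the form of $C$ over $S^\circ$. By (F2), along $x=y=0$ it is \'etale locally $\langle x,y,1\rangle$.

\emph{Step 2: the third component has Type I.} Suppose that it lies in $D_3$. The class $\beta$ comes from the function field of $S$, so it has no residue along $s=0$. Thus the two lines over the generic point of $s=0$ are rational. By (F2), the form is \'etale locally $\langle sx,1,1\rangle$ along $s=x=0$. The double cover parametrizing the lines over the surface $x=0$ of $T$ is then branched only along $y=0$, so it is given by $\sqrt y$. This is nontrivial over the curve $s=x=0$. But over this curve it is also the restriction of the trivial cover of $s=0$, a contradiction.

So the third component lies in $D_1$, and $C$ is in normal form over $S^\circ$. The lines over $x=0$ are again defined by $\sqrt y$.

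\emph{Step 3: the polarization.} Let $H$ be an ample line bundle on $\widetilde X_A$. The generic fiber has Picard number $1$. So, after replacing $H$ by a power, over the complement of $D^\sing$ it differs from $\omega^{-n}$ by a vertical Cartier divisor, for some $n>0$.

The only non-integral fibers in codimension $1$ lie over $x=0$ and $y=0$. Let $n_{ij}$ be the coefficient, over $x=0$, of the product of the $i$th line of one conic and the $j$th line of the other. The Cartier condition at the double point gives $n_{11}+n_{22}=n_{12}+n_{21}$. Monodromy around $y=0$ exchanges the lines of both conics, so $n_{11}=n_{22}$ and $n_{12}=n_{21}$. All four coefficients are therefore equal, and the same holds over $y=0$. So the vertical divisor is principal.

By flatness, the direct images of large powers of $H$ are locally free, and hence are determined away from $D^\sing$. The same is true for $X(C)$. We conclude that $(\widetilde X,H)\cong(X(C),\omega^{-n})$ over $S^\circ$.

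\emph{Step 4: four quadric bundles.} Let
\[ W=\Spec\big(A[s,t]/(x,\ s^2-\delta,\ t^2-y)\big). \]
This is regular and local of dimension $2$; let $W^\circ$ be the complement of its closed point. The pullback of $\widetilde X$ to $W^\circ$ has four irreducible components $E^\circ$, which we take with their reduced structure. Over $s\ne0$ each is a product of two $\PP^1$-bundles. Over the generic point of $t=0$ both conics are double lines, so each $E^\circ$ restricts to the reduced fiber.

At the generic point of $s=0$ we may take $Q=2z_1z_2+xz_0^2$. By \eqref{eqn.trace}, the coordinates $P$, $\ell$, $w$ are, up to units,
\[ z_i\bar z_j+z_j\bar z_i,\qquad(z_i\bar z_j-z_j\bar z_i)/s,\qquad(z_1\bar z_2+z_2\bar z_1)/s^2. \]
On the components $z_1=\bar z_2=0$ and $z_1=\bar z_1=0$ they span the free modules with respective bases
\begin{gather*}
z_0\bar z_0,\qquad z_0\bar z_1/s,\qquad z_2\bar z_0/s,\qquad z_2\bar z_1/s^2,\\
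z_0\bar z_0,\qquad z_2\bar z_2,\qquad z_0\bar z_2+z_2\bar z_0,\qquad(z_0\bar z_2-z_2\bar z_0)/s.
\end{gather*}
The other two components are symmetric to these. So each $E^\circ$ is a quadric surface bundle over $W^\circ$, with hyperplane class $\omega^{-1}$. Its determinant is a unit in the first case, and a unit times $s^2$ in the second.

Vector bundles on $W^\circ$ are trivial, so $E^\circ$ extends to a quadric $\widehat E\subset\PP^3_W$ with the same determinant. Its closed fiber has rank at least $2$, so it is reduced. Consequently $\widehat E$ and $\widehat E|_{t=0}$ are normal.

Since $\widetilde X$ is flat, the complement of $E^\circ$ in its closure in $\widetilde X_W$ has codimension at least $2$. The normalization of this closure is thus the $\Proj$ of the section ring of $H$ on $E^\circ$, which is $\widehat E$. So there is a finite morphism $\widehat E\to\widetilde X_W$. Over $t=0$ it identifies $\widehat E|_{t=0}$ with the normalization of $(\widetilde X_W|_{t=0})_{\mathrm{red}}$.

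This normalization does not depend on the component $E^\circ$. But $\widehat E|_{t=0}$ has a smooth closed fiber for one component and a singular closed fiber for another. This is a contradiction.
\end{proof}

\section{Smooth total spaces}
\label{sec:smooth}
In this section we prove Theorem \ref{thm.smooth}. Over a curve all residue fields at closed points are algebraically closed. So only Type I survives Step 3 of Section \ref{sec:models}, and the model of Theorem \ref{thm.main} is smooth.

\subsection{Surfaces}
By \cite[Thm.~10 and \S3]{KT}, there is a flat projective model $X$, simple away from $D^\sing$, with the following singularities. At a point where two components of $D_2$ cross, it is \'etale locally on the base the product
\begin{equation}
\label{eqn.product}
xz_0^2+yz_1^2=z_2^2,\qquad x\bar z_0^2+y\bar z_1^2=\bar z_2^2.
\end{equation}
Elsewhere its singular locus is a section over $D_2$. Along this section it has ordinary double points or, at finitely many points, the local equation
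\begin{equation}
\label{eqn.Dinfty}
xu_0^2+u_1^2+u_2^2+u_3^2=0.
\end{equation}
The scheme \eqref{eqn.product} is singular along curves in its central fiber, and blowing these up would destroy flatness. We construct a projective small modification instead.

Blow up each crossing of $D_2$ in the base, and apply Lemma \ref{lem.forms}(i) to the two conics of \eqref{eqn.product}. This changes nothing away from the exceptional curves, so it yields a global model, projective by means of $\omega^{-1}$. We again call it $X$. Now each crossing of $D_2$ lies on exactly one of these exceptional curves, and there $X$ has the form \eqref{eqn.product}, with $y=0$ the exceptional curve.

Over each exceptional curve the two conic bundles are identified. The pairs of points lying on the same line of a singular conic sweep out a divisor. Let $E$ be the sum of these divisors, and put
\[ X'=\Proj\Big(\bigoplus_{n\ge0}\cO_X(-nE)\Big). \]

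We compute $X'$ locally. On the hypersurface $uv=a_1a_2a_3$, the ideal of the divisor $\sum n_i\{u=a_i=0\}$, with $n_i\ge0$, is
\[ \prod_{n\ge1}\Big(u,\prod_{n_i\ge n}a_i\Big). \]
Its blow-up has fibers of dimension at most $1$. It is covered by charts $u'v'=\prod_{n_i=n}a_i$, one for each value $n$ taken by the $n_i$. Adding the same integer to all the $n_i$ does not change the divisor class.

Over a general point of an exceptional curve, $E$ is a sum of two opposite components, and $X'$ is a small resolution of the double point. At a crossing, \eqref{eqn.product} is smooth outside two charts. In both we put $u=z_2+\bar z_2$ and $v=z_2-\bar z_2$.
\begin{itemize}
\item On $z_0=\bar z_0=1$, put $b=z_1+\bar z_1$ and $c=z_1-\bar z_1$. The equation is $uv=ybc$, and $E=\{v=y=0\}\sim-\{u=y=0\}$. So $X'$ has the charts $u'v'=y$ and $u'v'=bc$. Its singular locus is a curve of ordinary double points, mapping isomorphically to $x=0$.
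\item On $z_1=\bar z_1=1$, put $b=z_0+\bar z_0$ and $c=z_0-\bar z_0$. The equation is $uv=xbc$. The divisor of $z_2\bar z_0-z_0\bar z_2$ is $E+\{v=c=0\}+\{u=b=0\}$, so $E\sim\{u=c=0\}-\{u=b=0\}$. The three coefficients are distinct, and $X'$ is smooth.
\end{itemize}

Thus $X'$ is projective, and its fibers over the base still have dimension $2$. Its singular locus is a disjoint union of smooth curves, finite over the base, along which it has ordinary double points or the form \eqref{eqn.Dinfty}. The blow-up $\widetilde X$ of these curves is smooth, and adds only quadric surfaces to the fibers. An equidimensional morphism of smooth varieties is flat, so $\widetilde X$ is the required model.

\subsection{Dimension at least 3}
Choose a point of $S$ of codimension $2$, with parameters $x,y$ and residue field $\kappa$. As $\kappa$ has positive transcendence degree over $k$, there are units $a,b$ at this point whose classes in $\kappa^\times/\kappa^{\times2}$ are independent. Consider the product of the conics with Brauer classes $(x,y)$ and $(ax,by)$. Suppose that it is the generic fiber of a flat morphism $\widetilde X\to\widetilde S$ as in Theorem \ref{thm.smooth}.

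By (F1), $\widetilde S$ has a point with residue field $\kappa$ and parameters $x$ and $y'=y/x^j$. Since $-1$ is a square, $(x,y)=(x,y')$ and $(ax,by)=(ax,a^jby')$. Replacing $y$ by $y'$ and $b$ by $a^jb$, we may assume that $x,y$ are parameters at a point of $\widetilde S$.

Let $\mathfrak o$ be the discrete valuation ring obtained from that of the blow-up of this point by adjoining $\tau=\sqrt{y/x}$ and $\sqrt{ab}$. It has uniformizer $x$ and residue field $\kappa(\sqrt{ab})(\tau)$. Both conics
\[ xz_0^2+yz_1^2=z_2^2,\qquad ax\bar z_0^2+by\bar z_1^2=\bar z_2^2 \]
have points over its fraction field, with last coordinate $0$. We obtain an $\mathfrak o$-point of $\widetilde X$. Let $\cO$ be the regular local ring at its center, and $\mathfrak m$ the maximal ideal.

Since $x$ is a uniformizer of $\mathfrak o$, it does not lie in $\mathfrak m^2$. So $\cO/(x)$ is regular, and in particular normal. By flatness, $y$ is nonzero in $\cO/(x)$. Both Brauer classes vanish over $k(\widetilde X)$, so their residues $y$ and $by$ are squares in the fraction field of $\cO/(x)$. By normality, $b$ is a square in $\cO/(x)$, and hence in $\kappa(\sqrt{ab})(\tau)$. This contradicts the independence of $a$ and $b$, and completes the proof of Theorem \ref{thm.smooth}. \qed

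\end{document}
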